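\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\pf{\medbreak\noindent{\bf Proof:}\enspace}
\def\qed{{\bf QED}}

\title{The Reciprocal of an Averaged Mills Ratio \\ and the Number of
Stationary States \\ of Integrate-and-Fire Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the shape of the function $\Phi=1/(\tau+T)$, where $T$ is the
integral of the Mills ratio over an interval of length $L$. This function is
the firing rate of a leaky integrate-and-fire neuron with noise strength $a$
and refractory period $\tau$. As a function of the input, it is convex
precisely when $\tau=0$ and $L^2\le 12a$. In all other cases it has exactly
one inflection point.

From this we obtain, for constant noise and all values of the parameters,
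the exact number of stationary states of the nonlinear noisy leaky
integrate-and-fire equation. Without a refractory period, the pattern seen in
computations (one, then two, then no states as the coupling grows) holds
whenever the midpoint of reset and threshold is positive. We also identify
the window in which there are three states. When the noise grows linearly
with the firing rate there are still at most three states, and three can
occur even for inhibitory coupling.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Definitions and background}

Fix real numbers $v_R<v_F$ and $\tau\ge0$. For $\mu\in{\bf R}$ and $a>0$ let
\begin{equation}\label{def}
 T(\mu,a)=\frac1{\sqrt{2a}}\int_{v_R}^{v_F}
   V_0\Big(\frac{\mu-w}{\sqrt{2a}}\Big)\,dw,
 \qquad \Phi(\mu,a)=\frac1{\tau+T(\mu,a)} ,
\end{equation}
where $V_0(x)=2e^{x^2}\int_x^\infty e^{-t^2}dt$, $x\in{\bf R}$, is a rescaled
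Mills ratio. We suppress $a$ when it is fixed, and primes then denote
derivatives in $\mu$. Throughout,
\[
 L=v_F-v_R,\qquad c=\tfrac12(v_F+v_R).
\]

The function $T$ is the mean time which an Ornstein--Uhlenbeck process needs
to pass from $v_R$ to $v_F$, and goes back to Siegert \cite{Si}. Our reason
for studying it is the mean-field description of a network of neurons due to
Amit, Brunel and Hakim \cite{AB,BH,B}, now called the nonlinear noisy leaky
integrate-and-fire (NNLIF) equation. The density $p(t,v)$ of membrane
potentials $v<v_F$ and the firing rate $N(t)$ satisfy
\begin{equation}\label{nnlif}
\begin{gathered}
 \partial_tp+\partial_v\big[(bN-v)p\big]-(a_0+a_1N)\,\partial_v^2p
   =S\,\delta_{v_R},\\
 p(t,v_F)=0,\qquad N=-(a_0+a_1N)\,\partial_vp(t,v_F).
\end{gathered}
\end{equation}
Here $a_0>0$ and $a_1\ge0$. The coupling $b$ is positive for an excitatory
network and negative for an inhibitory one. If $\tau=0$, then $S=N$ and
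$\int p=1$. If $\tau>0$, a fraction $r(t)$ of the neurons is refractory, with
$\dot r=N-S$, $S=r/\tau$ and $\int p+r=1$. A constant external input only
shifts $v_R$ and $v_F$, so we allow both to have either sign. A transmission
delay has no effect on the stationary states.

The first question about (\ref{nnlif}) is how many stationary states it has.
C\'aceres, Carrillo and Perthame \cite{CCP} proved, for $\tau=a_1=0$, that
there is exactly one when $b$ is negative or small, and none when $b$ is
large. They also gave sufficient conditions for at least one and for at least
two, with partial extensions to $a_1>0$. Their computations show one, two or
no states. With a refractory period, three states have been found
\cite{B,CP}. Later work on stability, such as \cite{CCR}, takes a stationary
state as given; see \cite{CR} for a survey. For superlinear drifts, Perthame,
Rieutord and Salort \cite{PRS} recently used a Laplace representation to
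study uniqueness and multiplicity, and they too found examples with three
states. To our knowledge the exact number for (\ref{nnlif}) has remained
open, and no upper bound valid for all $b$ has been proved.

We settle this question by counting sign changes in a Laplace representation.
For constant noise we cast the argument in the form which Ruskai and Werner
\cite{RW} used to prove that $1/V_m$ is convex for their regularized Coulomb
potentials $V_m$. They restate convexity of the reciprocal as an inequality
for a ratio of contiguous integrals. The derivative of each ratio involves
the neighboring ratio, so information about one index becomes a differential
inequality for the next. The behavior at infinity then fixes the sign. In
\cite{RW} the ratio is compared with an algebraic function and never crosses
it. Here we compare two consecutive ratios with each other, and show that
they can cross in only one direction.

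We begin with the standard reduction to a scalar equation \cite{BH,CCP}.

\begin{prop}\label{reduce}
The stationary states of (\ref{nnlif}) are in one-to-one correspondence with
the solutions $N>0$ of
\begin{equation}\label{fix}
 N=\Phi(bN,\,a_0+a_1N).
\end{equation}
\end{prop}
\pf Put $\mu=bN$ and $a=a_0+a_1N$. In a stationary state $S=N$ and
$r=\tau N$. The flux $(\mu-v)p-ap'$ therefore equals $N$ on $(v_R,v_F)$ and
$0$ on $(-\infty,v_R)$. Since $p(v_F)=0$,
\[
 p(v)=\frac Na\int_{\max(v,v_R)}^{v_F}
   e^{[(w-\mu)^2-(v-\mu)^2]/2a}\,dw .
\]
Integrating first over $v<w$ gives $\int p=NT(\mu,a)$. The normalization thus
reads $N(\tau+T)=1$. Conversely, each solution of (\ref{fix}) gives a
stationary state by this formula. \qed

\bigskip
The remainder of the Introduction lists the elementary properties of $T$ and
summarizes our results. Section \ref{sect:ratio} introduces the ratios,
states the crossing theorem, and deduces the shape of $\Phi$. Section
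\ref{sect:states} counts the stationary states for constant noise. The
crossing theorem is proved in Section \ref{sect:proof}, where we also treat
$a_1>0$.

\subsection{Properties of $T$}\label{sect:props}

\begin{itemize}
\item[a)] $T$ is a Laplace transform:
\begin{equation}\label{laplace}
 T(\mu,a)=\int_0^\infty e^{-\mu s}f(s)\,ds,\qquad
 f(s)=e^{cs-as^2/2}\,\frac{2\sinh(Ls/2)}{s}.
\end{equation}

This representation is well known; see \cite{CCP}. The integrand in
(\ref{def}), with its prefactor, equals
$\int_0^\infty e^{(w-\mu)s-as^2/2}ds$, and one integrates over $w$.

\item[b)] $T$ is strictly decreasing in $\mu$ and in $a$, and tends to zero
when either tends to $+\infty$. It depends on $\mu$ and $c$ only through
$\mu-c$.

All of this can be read off from (\ref{laplace}).

\item[c)] On $(0,\infty)$ we have $(\ln f)'<v_F$ and $(\ln f)'''<0$.

With $\Lambda(y)=\coth y-1/y$,
\begin{equation}\label{logf}
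 (\ln f)'(s)=c-as+\tfrac L2\,\Lambda\big(\tfrac{Ls}2\big).
\end{equation}
The first claim follows from $\Lambda<1$. For the second, note that
$\Lambda''=2\cosh y/\sinh^3y-2/y^3$. This is negative if
$y<\sinh y\,(\cosh y)^{-1/3}$, which is Lazarevi\'c's inequality. It holds
because the right side vanishes at $0$ and has derivative
$\frac23(\cosh y)^{2/3}+\frac13(\cosh y)^{-4/3}$, which exceeds $1$ by the
arithmetic-geometric mean inequality.

\item[d)] Let $m=\mu-c$, $\kappa=(L^2-12a)/24$ and $\eta=L^4/2880$. As
$m\to+\infty$,
\begin{equation}\label{asymp}
 \frac1{n!}\int_0^\infty s^ne^{-\mu s}f(s)\,ds=\frac L{m^{n+1}}
 \Big[1+\frac{(n+2)!}{n!}\frac{\kappa}{m^2}
 +\frac{(n+4)!}{n!}\frac{\frac12\kappa^2-\eta}{m^4}+O(m^{-6})\Big].
\end{equation}

This is Watson's lemma applied to
$e^{-cs}f(s)=L\exp\big(\kappa s^2-\eta s^4+O(s^6)\big)$.

\item[e)] The two limiting cases have opposite convexity.

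As $L\to0$, $T/L$ tends to a rescaled Mills ratio, whose reciprocal is convex
\cite{Sa,SzW,RW}. As $a\to0$ with $\mu>v_F$, $T$ tends to
$\ln\frac{\mu-v_R}{\mu-v_F}$. Its reciprocal is a multiple of a logarithmic
mean and is concave. Thus averaging does not preserve convexity of the
reciprocal.
\end{itemize}

\subsection{Summary of results}

Theorem \ref{thm:convex} locates the transition between the two cases in (e)
at $L^2=12a$. It also proves that $\Phi$ is sigmoidal whenever it is not
convex. Theorem \ref{thm:count} gives the number of stationary states for
$a_1=0$ and every $b,\tau,a_0,v_R,v_F$. In particular, for $\tau=0$ the
expected bound of two states is true when $v_F+v_R\ge0$, but it is false in
general. Theorem \ref{thm:three} gives the sharp bound of three for all
$a_1\ge0$. None of the proofs relies on numerical computation.

Some questions are left open. We do not decide which states are stable for
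the evolution (\ref{nnlif}). For $a_1>0$ we do not know whether the set of
$b$ with three states is always an interval. It would also be interesting to
bound the number of states when an excitatory and an inhibitory population
with different parameters are coupled.

\section{Ratios and Convexity}\label{sect:ratio}

\subsection{Differential equations for the ratios}

In this section $a$ is fixed. Let $d\nu=\tau\delta_0+f(s)\,ds$ on
$[0,\infty)$ and define
\[
 A_n(\mu)=\frac1{n!}\int s^ne^{-\mu s}\,d\nu(s),\qquad n\ge0 .
\]
Thus $A_0=1/\Phi$, and only $A_0$ depends on $\tau$. For $n\ge1$ put
\[
 R_n=\frac{A_{n-1}}{A_n},\qquad H_n=R_{n+1}-R_n .
\]

\begin{prop}\label{prop:ode}
For $n\ge1$,
\begin{align}
 R_n'&=1-(n+1)\frac{H_n}{R_{n+1}},\label{odeR}\\
 H_n'&=(n+1)\frac{H_n}{R_{n+1}}-(n+2)\frac{H_{n+1}}{R_{n+2}}.\label{odeH}
\end{align}
Moreover,
\begin{equation}\label{Phi2}
 \Phi'=\frac{A_1}{A_0^2}>0,\qquad \Phi''=\frac{2A_1A_2}{A_0^3}\,H_1 .
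\end{equation}
\end{prop}
\pf We have $A_n'=-(n+1)A_{n+1}$. Hence $R_n'=(n+1)R_n/R_{n+1}-n$, which is
(\ref{odeR}), and (\ref{odeH}) follows by subtraction. Differentiating
$1/A_0$ twice gives $\Phi''=2(A_1^2-A_0A_2)/A_0^3$, which is (\ref{Phi2}).
\qed

\bigskip
The convexity of $\Phi$ is therefore governed by the order of $R_1$ and
$R_2$. The following result is the basis of our analysis for constant noise.

\begin{thm}\label{thm:cross}
Let $n\ge1$. At every zero of $H_n$ one has $H_n'<0$. Consequently $H_n$ has
at most one zero, and if there is one, $H_n$ is positive to its left and
negative to its right.
\end{thm}

We defer the proof to Section \ref{sect:proof} and turn to the consequences.

\subsection{Convexity of $\Phi$}

\begin{thm}\label{thm:convex}
\begin{itemize}
\item[{\rm(i)}] If $\tau=0$ and $L^2\le12a$, then $\Phi''>0$ on ${\bf R}$.
\item[{\rm(ii)}] If $\tau>0$ or $L^2>12a$, there is a $\mu_*$ such that
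$\Phi''>0$ on $(-\infty,\mu_*)$ and $\Phi''<0$ on $(\mu_*,\infty)$.
\end{itemize}
\end{thm}
\pf First let $\tau=0$. From (\ref{asymp}),
\begin{equation}\label{R12}
 R_1=m-\frac{4\kappa}m+O(m^{-3}),\qquad R_2=m-\frac{6\kappa}m+O(m^{-3}).
\end{equation}
When $\kappa=0$ the next terms are $96\eta/m^3$ and $240\eta/m^3$,
respectively, with errors $O(m^{-5})$. Thus, for all large $\mu$, $H_1$ is
positive if $\kappa\le0$ and negative if $\kappa>0$. In the first case
Theorem \ref{thm:cross} excludes a zero, which proves (i).

A positive, strictly increasing function on ${\bf R}$ cannot be concave, so
$H_1$ is always positive somewhere. It is negative somewhere when $\tau=0$
and $\kappa>0$, as we just saw. The same holds when $\tau>0$, because then
$\Phi<1/\tau$ and $\Phi$ cannot be convex. Part (ii) now follows from Theorem
\ref{thm:cross}. \qed

\bigskip
By (\ref{logf}) and $\Lambda'(0)=\frac13$, the condition $L^2\le12a$ says
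exactly that $f$ is log-concave. Part (i) is therefore also a consequence,
apart from strictness, of the moment inequalities of Karlin, Proschan and
Barlow \cite{KPB}. These say nothing about part (ii).

\section{Stationary States for Constant Noise}\label{sect:states}

\subsection{The exact number}

Let $a_1=0$ and $a=a_0$. Define
\begin{equation}\label{gamma}
 \gamma=\sup_{\mu\in{\bf R}}\big[\mu-c-R_1(\mu)\big].
\end{equation}
By (\ref{laplace}), $\gamma$ depends only on $L$, $a$ and $\tau$. In case (i)
of Theorem \ref{thm:convex} we shall see that $\gamma=0$. In case (ii) the
supremum is attained at $\mu_*$, so that $c+\gamma$ is the point at which the
inflectional tangent of $\Phi$ meets the axis. We also put $b_\infty=L$ if
$\tau=0$, and $b_\infty=\infty$ if $\tau>0$.

\begin{thm}\label{thm:count}
Exactly one of the following cases occurs.
\begin{itemize}
\item[{\rm(A)}] $c\le-\gamma$. There is one stationary state for
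$b<b_\infty$ and none for $b\ge b_\infty$.
\item[{\rm(B)}] $c>-\gamma$, $\tau=0$ and $c\ge0$. There is a $b^+>L$ such
that the number of states is one for $b\le L$, two for $L<b<b^+$, one for
$b=b^+$, and zero for $b>b^+$.
\item[{\rm(C)}] $c>-\gamma$, and $\tau>0$ or $c<0$. There are numbers $b^\pm$
with $0<b^-<\min(b^+,b_\infty)$ such that the states form three disjoint
branches. Each branch contains one state for each $b$ in, respectively,
\[
 (-\infty,b^+],\qquad (b^-,b^+),\qquad [b^-,b_\infty).
\]
In particular there are three states precisely when
$b^-<b<b_\infty$ and $b<b^+$.
\end{itemize}
If $\tau=0$, then $\gamma=0$ for $L^2\le12a$ and $\gamma>0$ for $L^2>12a$.
\end{thm}
\pf Substitute $\mu=bN$ and $N=\Phi(\mu)$ in (\ref{fix}). The states then
correspond to the real solutions of
\[
 B(\mu)=b,\qquad B(\mu)=\mu A_0(\mu).
\]
By (b) and (d), $B\to-\infty$ as $\mu\to-\infty$ and $B\to b_\infty$ as
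$\mu\to+\infty$. Let $D(\mu)=R_1(\mu)-\mu$. Using (\ref{odeR}) we find
\begin{equation}\label{BD}
 B'=A_1D,\qquad D'=-\frac{2H_1}{R_2},\qquad \inf D=-c-\gamma .
\end{equation}
Clearly $D>0$ for $\mu\le0$. As $\mu\to+\infty$, $D\to-c$ if $\tau=0$, by
(\ref{R12}). If $\tau>0$, then $R_1\sim\tau\mu^2/L$ and $D\to+\infty$.

In case (i) of Theorem \ref{thm:convex}, $D$ decreases strictly to $-c$, so
$\gamma=0$. In case (ii), $D$ decreases strictly up to $\mu_*$ and increases
strictly afterwards. If in addition $\tau=0$, its minimum lies below its
limit $-c$, so $\gamma>0$.

In case (A), $D\ge0$ with at most one zero. Hence $B$ increases strictly from
$-\infty$ to $b_\infty$.

In case (B), $D$ has negative infimum and a nonpositive limit at $+\infty$.
It therefore has exactly one zero, where it passes from positive to negative.
Thus $B$ increases to a maximum $b^+$ and then decreases strictly to $L$.

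In case (C), $D$ has negative infimum and is positive for large $|\mu|$. It
therefore has exactly two zeros, both positive. Thus $B$ increases to a local
maximum $b^+$, decreases to a local minimum $b^->0$, and then increases to
$b_\infty$. \qed

\bigskip
At a stationary state $b\Phi'(\mu)=\mu/R_1(\mu)$. So the slope of the map
$N\mapsto\Phi(bN)$ exceeds $1$ exactly where $D<0$. This happens on the upper
branch in case (B) and on the middle branch in case (C).

The next result shows how large the window $-\gamma<c<0$ can be.

\begin{prop}\label{prop:gamma}
One always has $\gamma<L/2$. For fixed $L$ and $\tau$, $\gamma\to L/2$ as
$a\to0$.
\end{prop}
\pf Integration by parts and property (c) give
\[
 A_0-\mu A_1=\tau-\int_0^\infty f'(s)\,s\,e^{-\mu s}ds>-v_FA_1 .
\]
Hence $\mu-c-R_1<L/2$ for all $\mu$. Since the supremum in (\ref{gamma}) is
either attained or zero, $\gamma<L/2$.

Now fix $\mu>v_F$ and let $a\to0$. By monotone convergence,
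\[
 R_1(\mu)\to\frac{(\mu-v_F)(\mu-v_R)}{L}
   \Big(\tau+\ln\frac{\mu-v_R}{\mu-v_F}\Big).
\]
The right side tends to $0$ as $\mu\downarrow v_F$. Therefore
$\liminf\gamma\ge v_F-c=L/2$. \qed

\bigskip
For $\tau=0$ we can now describe all three regimes. If $v_F\le0$ we are in
case (A). If $v_F>|v_R|$, which includes the customary choice
$0\le v_R<v_F$, we are in case (B) for every $a$. If $0<v_F<-v_R$, then case
(C) occurs for all sufficiently small $a$. Thus three states can coexist with
neither a refractory period nor rate-dependent noise.

\subsection{Heterogeneous networks}

Theorem \ref{thm:convex} also applies to networks whose neurons are not
identical. Suppose first that each neuron receives a constant extra input
$\xi$ with probability density $g$. The equation for the mean rate becomes
\begin{equation}\label{het}
 N=\Phi_g(bN),\qquad \Phi_g(\mu)=\int\Phi(\mu+\xi)\,g(\xi)\,d\xi .
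\end{equation}

\begin{cor}
Let $g$ be positive and log-concave on ${\bf R}$, for example Gaussian. Then
(\ref{het}) has at most three solutions. If $\tau=0$ and $L^2\le12a$, it has
at most two.
\end{cor}
\pf We may assume $b\ne0$. By Theorem \ref{thm:convex} and (d), $\Phi'$ is
bounded and $\Phi''$ is integrable. Hence $\Phi_g$ is $C^2$ and
$\Phi_g''(\mu)=\int\Phi''(y)g(y-\mu)\,dy$. In case (i) this is positive.

In case (ii) we use a standard argument from total positivity \cite{K}. For
$\mu_1<\mu_2$ the function $q(y)=g(y-\mu_2)/g(y-\mu_1)$ is continuous and
nondecreasing. It is not constant, since otherwise $g$ would be periodic.
Therefore
\[
 \Phi_g''(\mu_2)-q(\mu_*)\Phi_g''(\mu_1)
 =\int\Phi''(y)\,[q(y)-q(\mu_*)]\,g(y-\mu_1)\,dy<0 .
\]
So $\Phi_g''$ has at most one zero. Both claims follow from Rolle's theorem.
\qed

\bigskip
Next consider finitely many excitatory populations, each with its own
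parameters and its own function $\Phi_i$. The stationary rates satisfy
\begin{equation}\label{many}
 N_i=\Phi_i(\mu_i),\qquad \mu_i=\sum_jb_{ij}N_j,\qquad b_{ij}\ge0 .
\end{equation}

\begin{cor}
Suppose that every population has $\tau=0$ and $L^2\le12a$. If (\ref{many})
has a solution, then it has a smallest one. At every other solution the
matrix $J_{ij}=\Phi_i'(\mu_i)b_{ij}$ has a real eigenvalue larger than $1$.
\end{cor}
\pf The map in (\ref{many}) preserves order. Its iterates starting from $0$
increase and stay below every solution, so they converge to a smallest
solution $N^0$. Let $N$ be another solution and $d=N-N^0\ge0$. Strict
convexity gives $(Jd)_i>d_i$ whenever $d_i>0$. Hence $Jd\ge(1+\epsilon)d$ for
some $\epsilon>0$, and the Perron--Frobenius theorem applies. \qed

\bigskip
Case (C) of Theorem \ref{thm:count} shows that the conclusion can fail, even
for one population, when $L^2>12a$ or $\tau>0$.

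\section{Proof of the Crossing Theorem}\label{sect:proof}

\subsection{A comparison of consecutive ratios}

By (\ref{odeH}), the direction in which $H_n$ crosses zero is determined by
the sign of $H_{n+1}$. We find this sign by comparing $\nu$ with an
exponential density which shares three of its moments. This way of using sign
changes is due to Karlin and Novikoff \cite{KN}.

\begin{lemma}\label{lem:sign}
Let $\sigma$ be a signed measure on ${\bf R}$ which is nonnegative on
$(-\infty,0]$. Suppose that on $(0,\infty)$ it has a continuous density which
has finitely many zeros, changes sign $k$ times, and is negative near
$+\infty$. Then there is a polynomial $P$, with real zeros and leading
coefficient $-1$, such that $P\sigma$ is nonnegative and nonzero. Its degree
is $k$ if $k$ is odd and $k+1$ if $k$ is even. If $\sigma$ vanishes on
$(-\infty,0]$, the degree can always be taken to be $k$.
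\end{lemma}
\pf Let $t_1,\dots,t_k$ be the points at which the density changes sign. The
polynomial $P_0(t)=-\prod_j(t-t_j)$ makes $P_0\sigma$ nonnegative and nonzero
on $(0,\infty)$. If $k$ is odd, then $P_0\ge0$ on $(-\infty,0]$ and we take
$P=P_0$. If $k$ is even, we take $P=tP_0$. \qed

\begin{lemma}\label{lem:next}
If $n\ge1$ and $H_n(\mu)=0$, then $H_{n+1}(\mu)>0$.
\end{lemma}
\pf Let $\rho=R_n(\mu)=R_{n+1}(\mu)>0$ and $C=A_n\rho^{n+1}$. Then
$A_j=C\rho^{-j-1}$ for $j=n-1,n,n+1$. Consider the signed measure
\[
 d\sigma=e^{-\mu s}d\nu(s)-Ce^{-\rho s}ds\qquad\hbox{on }[0,\infty).
\]
For all $j\ge0$,
\begin{equation}\label{mom}
 \frac1{j!}\int s^j\,d\sigma=A_j-C\rho^{-j-1},
\end{equation}
so the moments of orders $n-1$, $n$ and $n+1$ vanish.

The mass of $\sigma$ at $0$ is $\tau\ge0$. On $(0,\infty)$ its density has
the sign of
\[
 \psi(s)=\ln f(s)+(\rho-\mu)s-\ln C .
\]
By property (c), $\psi'''<0$, so $\psi$ has at most three zeros. Also
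$\psi\to-\infty$ as $s\to\infty$. Lemma \ref{lem:sign} gives a polynomial $P$
of degree $1$ or $3$, with leading coefficient $-1$, for which
\[
 \int s^{n-1}P(s)\,d\sigma>0 .
\]
If the degree were $1$, this integral would vanish. So the degree is $3$, and
the integral equals $-\int s^{n+2}d\sigma$. Now (\ref{mom}) gives
\[
 A_{n+2}<C\rho^{-n-3}=A_{n+1}/\rho ,
\]
that is, $R_{n+2}>\rho=R_{n+1}$. \qed

\subsection{Proof of Theorem \ref{thm:cross}}

At a zero of $H_n$, equation (\ref{odeH}) and Lemma \ref{lem:next} give
\[
 H_n'=-(n+2)\frac{H_{n+1}}{R_{n+2}}<0 .
\]
In particular the zeros are isolated. If there were two consecutive zeros,
$H_n$ would be negative between them, and its derivative at the second could
not be negative. \qed

\subsection{Extension to rate-dependent noise}

When $a_1>0$, both arguments of $\Phi$ in (\ref{fix}) depend on $N$. However,
the exponent in (\ref{laplace}) is linear in $(\mu,a)$, and property (c)
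survives the resulting change of variable. We write (\ref{fix}) as
\[
 Q(N)=1,\qquad Q(N)=N\big[\tau+T(bN,a_0+a_1N)\big],
\]
and let $\cal N$ be the number of its positive roots, counted with
multiplicity.

\begin{thm}\label{thm:three}
For all $b\in{\bf R}$, $a_0>0$, $a_1\ge0$, $\tau\ge0$ and $v_R<v_F$, one has
${\cal N}\le3$. Moreover:
\begin{itemize}
\item[{\rm(i)}] If $\tau>0$ or $b<L$, then $\cal N$ is $1$ or $3$. If
$\tau=0$ and $b>L$, then $\cal N$ is $0$ or $2$.
\item[{\rm(ii)}] If $v_F\le0$, then ${\cal N}\le1$.
\item[{\rm(iii)}] If $\tau=0$, $b>0$ and $bc\ge a_1$, then ${\cal N}\le2$.
\end{itemize}
\end{thm}
\pf Let $f$ be given by (\ref{laplace}) with $a=a_0$, and put
$\theta(s)=bs+\frac12a_1s^2$. Then
\begin{equation}\label{Tth}
 T(bN,a_0+a_1N)=\int_0^\infty e^{-N\theta(s)}f(s)\,ds .
\end{equation}
Let $\sigma$ be the image of $f(s)\,ds$ under $\theta$, plus $\tau\delta_0$,
minus Lebesgue measure on $(0,\infty)$. For $N>0$,
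\[
 \frac{Q(N)-1}N=\hat\sigma(N):=\int e^{-Nt}\,d\sigma(t),
\]
and the integral converges absolutely.

We use Laguerre's rule of signs \cite[Part V]{PS} in the following form. If
$P$ has only real zeros and $P\sigma$ is nonnegative and nonzero, then
$\hat\sigma$ has at most $\deg P$ positive zeros, counted with multiplicity.
Indeed, the transform of $(t_0-t)\sigma$ is
$e^{-t_0N}(e^{t_0N}\hat\sigma)'$. By Rolle's theorem, each linear factor of
$P$ therefore lowers the number of zeros by at most one. The transform of
$P\sigma$ has no zeros.

The measure $\sigma$ is nonnegative on $(-\infty,0]$. If $a_1=0$ and $b\le0$,
its density on $(0,\infty)$ is $-1$, and Lemma \ref{lem:sign} gives
${\cal N}\le1$. In all other cases there is an $s_0\ge0$ such that
$\theta\le0$ on $[0,s_0]$, while $\theta$ maps $(s_0,\infty)$ onto
$(0,\infty)$ with $\theta'>0$. The density of $\sigma$ at $t=\theta(s)>0$ is
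$f(s)/\theta'(s)-1$. It has the sign of
\[
 \psi(s)=\ln f(s)-\ln(b+a_1s).
\]
By property (c),
\[
 \psi'''=(\ln f)'''-\frac{2a_1^3}{(b+a_1s)^3}<0\qquad\hbox{for }s>s_0 .
\]
Thus $\psi$ has at most three zeros, and it tends to $-\infty$. Lemma
\ref{lem:sign} and the rule of signs give ${\cal N}\le3$.

For (i), note that $Q(N)\to0$ as $N\to0$. As $N\to\infty$, $Q\to\infty$ if
$\tau>0$. The same is true if $b\le0$, because (\ref{Tth}) is then at least a
positive multiple of $N^{-1/2}$ for large $N$. If $\tau=0$ and $b>0$, the
substitution $s=x/N$ and dominated convergence give $Q\to f(0)/b=L/b$. These
limits determine the parity of $\cal N$.

For (ii), property (c) gives $\psi'<v_F\le0$. So $\psi$ has at most one zero,
and $P$ has degree one.

For (iii), we have $s_0=0$ and $\sigma$ vanishes on $(-\infty,0]$. The
function $\psi'$ is strictly concave and $\psi'(0)=c-a_1/b\ge0$, so $\psi'$
has at most one positive zero. Hence $\psi$ has at most two, and we may take
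$\deg P\le2$. \qed

\subsection{Optimality of the bound}

Theorem \ref{thm:count} shows that three states occur for excitatory
coupling. With rate-dependent noise they occur for inhibitory coupling as
well, whenever part (ii) of Theorem \ref{thm:three} does not forbid it.

\begin{prop}
Let $v_F>0$, $b\le0$ and $\tau\ge0$. For all sufficiently large $a_1$ there
is an $\epsilon>0$ such that (\ref{nnlif}) has exactly three stationary
states whenever $0<a_0<\epsilon$.
\end{prop}
\pf Fix $N_2>0$ with $\tau N_2<1$. By property (b), if $a_1$ is large then
$Q(N_2)<1$ for every $a_0\ge0$. Fix such an $a_1$.

For $w>0$,
\[
 \int_0^\infty e^{ws-as^2/2}ds\ge\sqrt{\frac\pi{2a}}\;e^{w^2/2a}.
\]
Since $v_F>0$, it follows that $T(bN,a_1N)\ge T(0,a_1N)$ grows faster than
$1/N$ as $N\to0$. Hence there is an $N_1<N_2$ with $Q(N_1)>1$ when $a_0=0$.
By monotone convergence this persists for small $a_0>0$.

For such $a_0$ we also have $Q\to0$ as $N\to0$ and $Q\to\infty$ as
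$N\to\infty$. So each of $(0,N_1)$, $(N_1,N_2)$ and $(N_2,\infty)$ contains a
root. By Theorem \ref{thm:three} there are no others. \qed

\end{document}
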